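\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\wt}{\widetilde}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Proof}{\noindent{\bf Proof}\quad}
\newcommand{\qed}{\hfill$\square$\bigskip}

\begin{document}

\title{A short proof of a limit theorem for permanental sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be the potential density of a symmetric transient Markov chain on $\N$, let $f$ be a finite excessive function, and let $\eta$ be a mean zero Gaussian sequence with covariance $U$. Marcus and Rosen proved, under a smallness condition on $f$, that the $\al$-permanental sequence $\wt X_\al$ with kernel $U_{j,k}+f_k$ satisfies
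\[
\limsup_{j\to\infty}\frac{\eta_j}{(2\phi_j)^{1/2}}=1\quad a.s.
\quad\Longrightarrow\quad
\limsup_{j\to\infty}\frac{\wt X_{\al,j}}{\phi_j}=1\quad a.s.
\]
for $\al\ge1/2$. A short proof is given. The formula for the determinant of a rank one perturbation shows that, under their condition, $f$ has no effect on the probability of any tail event. A separate argument extends the theorem to all $\al>0$.
\end{abstract}

\section{Introduction}\label{sec-1}

For $\al>0$, a random vector $V$ in $\R_+^n$ is called $\al$-permanental with kernel $K$ when
\begin{equation}\label{lt}
E\big(e^{-s\cdot V}\big)=|I+KS|^{-\al},\qquad s\in(0,\infty)^n,
\end{equation}
where $S=\operatorname{diag}(s_1,\dots,s_n)$ and $|\cdot|$ denotes the determinant. A sequence is $\al$-permanental with kernel $\{K_{j,k};j,k\in\N\}$ when each of its finite sections is $\al$-permanental with the corresponding section of $K$ as kernel.

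Throughout, $X$ is a symmetric transient Borel right process on the discrete space $\N=\{1,2,\dots\}$, with potential density
\begin{equation}
U_{j,k}=E^j\Big(\int_0^\infty 1_{\{X_t=k\}}\,dt\Big)\in(0,\infty),
\end{equation}
and $f$ is a finite excessive function for $X$. Set
\begin{equation}
\wt U_{j,k}=U_{j,k}+f_k,\qquad j,k\in\N.
\end{equation}
For every $\al>0$ there are $\al$-permanental sequences $X_\al$ and $\wt X_\al$ with kernels $U$ and $\wt U$; see \cite[Theorem 3.1]{EK} and \cite[Theorem 1.11]{MRejp}. (Their existence also follows from (\ref{loops}) and (\ref{binom}) below.) Let $\eta$ be a mean zero Gaussian sequence with covariance $U$. Then $\{\eta_j^2/2\}$ has the law of $X_{1/2}$. The problem is to pass from $\eta$ to $\wt X_\al$, whose kernel is not symmetric in general.

\subsection{General results}

Let $U(l,n)=\{U_{l+j,l+k}\}_{j,k=1}^n$, write $U(l,n)^{j,k}$ for the entries of its inverse, and set
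\begin{equation}
\rho_{l,n}=\sum_{j,k=1}^nU(l,n)^{j,k}f_{l+k}.
\end{equation}
The following is the main theorem of Marcus and Rosen, \cite[Theorem 1.2]{MR}.

\begin{theorem}\label{theo-main}
Each $U(l,n)$ is invertible, and
\begin{equation}\label{pos}
\sum_{k=1}^nU(l,n)^{j,k}f_{l+k}\ge0,\qquad j=1,\dots,n.
\end{equation}
Assume that
\begin{equation}\label{small}
\delta_l:=\sup_n\rho_{l,n}\to0\qquad\mbox{as }l\to\infty,
\end{equation}
and that $\{\phi_j\}$ is a sequence of positive numbers with
\begin{equation}\label{gauss}
\limsup_{j\to\infty}\frac{\eta_j}{(2\phi_j)^{1/2}}=1\qquad a.s.
\end{equation}
Then for all $\al\ge1/2$,
\begin{equation}\label{concl}
\limsup_{j\to\infty}\frac{\wt X_{\al,j}}{\phi_j}=1\qquad a.s.,
\end{equation}
and the upper bound in (\ref{concl}) holds for all $\al>0$.
\end{theorem}

The statement in \cite{MR} has the further hypothesis $f_j=o(\phi_j)$. We do not use it, and Remark \ref{rem-var} shows that it follows from the others.

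The proof in \cite[Section 6]{MR} adjoins an extra state to the kernel, inverts the enlarged matrix, symmetrizes the inverse by geometric means, and inverts again. A comparison inequality, \cite[Corollary 3.1]{MRHD}, relates $\wt X_\al$ to the permanental vector with this new kernel. One must then estimate a ratio of determinants, identify the new kernel as a rank one perturbation of $U(l,n)$, bound the perturbation, and remove it from the sample paths when $2\al$ is an integer. The same method is used in \cite{MRkol}. We know of no other proof.

None of these steps is needed here, because $\wt X_\al$ can be compared with $X_\al$ itself. We show that on $\{l+1,\dots,l+n\}$,
\begin{equation}\label{idea}
\operatorname{law}(\wt X_\al)\ \ge\ (1+\rho_{l,n})^{-\al}\operatorname{law}(X_\al)
\end{equation}
as measures. Under (\ref{small}) the two sequences therefore have the same tail behavior, and what remains is an easy fact about Gaussian vectors. Theorem \ref{theo-main} is proved in Section \ref{sec-2}, using no result from the papers just mentioned.

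The next theorem removes the restriction on $\al$. It is proved in Section \ref{sec-3}, which is not needed for Theorem \ref{theo-main}.

\begin{theorem}\label{theo-all}
If (\ref{small}) and (\ref{gauss}) hold, then (\ref{concl}) holds for all $\al>0$.
\end{theorem}

Several ingredients come from earlier work. The use of an inequality between laws with a constant close to one, and the quantity $\rho_{l,n}$, are taken from \cite{MRHD,MR}. For constant $f$, the splitting of the Laplace transform behind (\ref{idea}) appears in Eisenbaum and Kaspi \cite[Section 2]{EK}. Expansions into mixtures of gamma laws are used in \cite{MRnec}. The finite net in the Gaussian step is a standard device, also used in \cite[Lemma 6.5]{MR}.

The inequality (\ref{idea}) was suggested by the theory of loop soups \cite{LJ,FR}. In that picture $\wt X_\al$ is obtained from $X_\al$ by adding the loops through an extra state, and $(1+\rho_{l,n})^{-\al}$ is the probability that none of them visits $\{l+1,\dots,l+n\}$. Our proofs do not use this theory.

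\subsection{Applications}

In the applications of Theorem \ref{theo-main} in \cite{MR}, the lower bound for $\al<1/2$ is obtained by separate arguments along subsequences. Theorem \ref{theo-all} replaces these arguments, and in one case it gives more.

Let $p_1\ge\dots\ge p_k>0$ have sum one, with $k\ge2$. Let $U$ be the covariance of the autoregressive sequence $\xi_n=\sum_{i=1}^kp_i\xi_{n-i}+g_n$, where the $g_n$ are independent standard normal variables and $\xi_n=0$ for $n\le0$. Let $f=Uh$ with $h\in\ell_1^+$. The hypotheses of Theorem \ref{theo-main} are verified for this example in \cite[Section 5]{MR}, with $\phi_j=(\sum_i ip_i)^{-2}j\log\log j$ for large $j$. Theorem \ref{theo-all} therefore gives
\begin{equation}
\limsup_{j\to\infty}\frac{\wt X_{\al,j}}{j\log\log j}=\Big(\sum_{i=1}^kip_i\Big)^{-2}\qquad a.s.,\qquad\forall\,\al>0.
\end{equation}
For $\al<1/2$ this is proved in \cite[Theorem 1.10]{MR} only when $f_j=o(j^{1/2})$, a restriction that Marcus and Rosen expected to be unnecessary.

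\section{Proof of Theorem \ref{theo-main}}\label{sec-2}

Fix a finite set $F\subset\N$. A subscript $F$ on a matrix denotes its restriction to $F\times F$. In the next two lemmas $f$ and $\one=(1,\dots,1)^T$ are column vectors indexed by $F$, and inequalities between vectors or matrices hold entry by entry. The first lemma is standard.

\begin{lemma}\label{lem-pot}
The matrix $U_F$ is invertible, and
\begin{equation}\label{A}
A:=U_F^{-1}=M^{-1}(I-\Pi),
\end{equation}
where $M=\operatorname{diag}(m_j)$ with all $m_j>0$, and $\Pi\ge0$ satisfies $\Pi\one\le\one$ and $\Pi f\le f$. In particular, $A\one\ge0$ and $Af\ge0$.
\end{lemma}

\Proof For $j\in F$ let $\sigma$ be the first time that $X$ is in $F\setminus\{j\}$, and set
\[
\Pi_{j,i}=P^j(\sigma<\infty,\,X_\sigma=i),\qquad m_j=E^j\Big(\int_0^\sigma1_{\{X_t=j\}}\,dt\Big).
\]
Clearly $\Pi\one\le\one$, and $m_j>0$ because the paths are right continuous. The strong Markov property at $\sigma$ gives
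\[
U_{j,k}=m_j1_{\{j=k\}}+\sum_{i\in F}\Pi_{j,i}U_{i,k},\qquad k\in F.
\]
That is, $(I-\Pi)U_F=M$, which proves (\ref{A}). Since $f$ is excessive, $f(X_t)$ is a non-negative right continuous supermartingale, with $f=0$ at the cemetery. Optional stopping at $\sigma$ gives $\Pi f\le f$.\qed

For $s\in(0,\infty)^F$ set $z_j=(1+m_js_j)^{-1}$ and $Z=\operatorname{diag}(z_j)$. By (\ref{A}),
\begin{equation}\label{neumann}
A+S=(ZM)^{-1}(I-Z\Pi),\qquad\mbox{so}\qquad(A+S)^{-1}=\sum_{p\ge0}(Z\Pi)^pZM.
\end{equation}
The series converges because the row sums of $Z\Pi$ are less than one.

By a \emph{positive series} we mean a countable sum of terms $c\prod_jz_j^{\gamma_j}$, with $c\ge0$ and $\gamma_j\ge0$, that converges for all $s\in(0,\infty)^F$. Each $z_j^\gamma$ is the Laplace transform of a gamma law, or of the unit mass at $0$ when $\gamma=0$. Hence a positive series is the Laplace transform of a positive measure on $\R_+^F$. We write $(\al)_p=\al(\al+1)\cdots(\al+p-1)$.

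\begin{lemma}\label{lem-comp}
Let $\mu$ and $\wt\mu$ be the laws of $\{X_{\al,j}\}_{j\in F}$ and $\{\wt X_{\al,j}\}_{j\in F}$, and let $\rho=f^TA\one$. Then for all $\al>0$,
\begin{equation}
\wt\mu\ge(1+\rho)^{-\al}\mu.
\end{equation}
\end{lemma}

\Proof We have $\wt U_F=U_F+\one f^T$ and $(I+U_FS)^{-1}=(A+S)^{-1}A$. Use the identity $|C+uv^T|=|C|(1+v^TC^{-1}u)$, and then write $S=(A+S)-A$. This gives
\begin{equation}\label{det}
\frac{|I+\wt U_FS|}{|I+U_FS|}=1+f^TS(A+S)^{-1}A\one=1+\rho-H(s),
\end{equation}
where, since $A$ is symmetric,
\[
H(s)=(Af)^T(A+S)^{-1}(A\one).
\]
By Lemma \ref{lem-pot} and (\ref{neumann}), $H$ is a positive series. It is therefore non-increasing in each $s_j$, and $0\le H(s)\le H(0+)=\rho$. Applying the binomial series to (\ref{det}), we get
\begin{equation}\label{binom}
|I+\wt U_FS|^{-\al}=(1+\rho)^{-\al}\,|I+U_FS|^{-\al}
\bigg(1+\sum_{p\ge1}\frac{(\al)_p}{p!}\Big(\frac{H(s)}{1+\rho}\Big)^p\bigg).
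\end{equation}
The sum over $p$ is again a positive series, so it is the Laplace transform of a positive measure $\nu$. By the uniqueness of Laplace transforms,
\[
\wt\mu=(1+\rho)^{-\al}(\mu+\mu*\nu)\ge(1+\rho)^{-\al}\mu.
\]
\qed

\noindent{\bf Proof of Theorem \ref{theo-main}}\quad
Take $F=\{l+1,\dots,l+n\}$, so that $\rho=\rho_{l,n}$. Lemma \ref{lem-pot} gives the invertibility of $U(l,n)$ and (\ref{pos}). Lemma \ref{lem-comp} gives
\[
P(\wt X_\al\in\BB)\ge(1+\delta_l)^{-\al}P(X_\al\in\BB)
\]
for every Borel set $\BB\subset\R_+^\N$ determined by finitely many coordinates with index greater than $l$. By the monotone class theorem, the same holds for every $\BB$ in the $\sigma$-field generated by all these coordinates. If $\BB$ is in the tail $\sigma$-field we can let $l\to\infty$. Using (\ref{small}), and doing the same for the complement of $\BB$, we get
\begin{equation}\label{tail}
P(\wt X_\al\in\BB)=P(X_\al\in\BB)\qquad\mbox{for all tail sets $\BB$ and all $\al>0$.}
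\end{equation}
So it is enough to prove the theorem with $X_\al$ in place of $\wt X_\al$.

First let $\al=k/2$ with $k\in\N$. Let $\{\vec\eta_j\}$ be the sequence in $\R^k$ whose components are $k$ independent copies of $\eta$. Then $X_{k/2}$ has the law of $\{\|\vec\eta_j\|^2/2\}$, and $\{u\cdot\vec\eta_j\}$ has the law of $\eta$ for each unit vector $u$. Given $0<\epsilon<1$, choose a finite $\epsilon$-net $\mathcal N$ of the unit sphere, so that
\[
(1-\epsilon)\|x\|\le\max_{u\in\mathcal N}u\cdot x\le\|x\|,\qquad x\in\R^k.
\]
Applying (\ref{gauss}) for each $u\in\mathcal N$ shows that $\limsup_j\|\vec\eta_j\|/(2\phi_j)^{1/2}$ lies in $[1,(1-\epsilon)^{-1}]$ almost surely. Therefore
\begin{equation}\label{half}
\limsup_{j\to\infty}\frac{X_{k/2,j}}{\phi_j}=1\qquad a.s.
\end{equation}

Finally, if $\al<\beta$, then by (\ref{lt}) the sum of independent copies of $X_\al$ and $X_{\beta-\al}$ has the law of $X_\beta$. Thus $X_\al$ increases stochastically with $\al$. The upper bound for all $\al>0$ follows from (\ref{half}) with $k\ge2\al$, and the lower bound for $\al\ge1/2$ follows from (\ref{half}) with $k=1$.\qed

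\begin{remark}\label{rem-var}{\rm
By (\ref{gauss}), $P\big(\eta_j>2(2\phi_j)^{1/2}\big)\to0$. Since $\eta_j$ is normal with variance $U_{j,j}$, this means that
\begin{equation}\label{var}
U_{j,j}=o(\phi_j).
\end{equation}
Also $f_j/U_{j,j}=\rho_{j-1,1}\to0$ by (\ref{small}). Hence $f_j=o(\phi_j)$.
}\end{remark}

\section{Proof of Theorem \ref{theo-all}}\label{sec-3}

The first lemma shows that a large maximum survives, with probability bounded below, when the index $\al$ is reduced. In dimension one it is the classical relation between beta and gamma variables. We have not found the version with conditioning on the whole vector in the literature.

\begin{lemma}\label{lem-beta}
Let $0<\al<\beta$. Let $V$ and $V'$ be independent permanental vectors in $\R^n_+$ with the same kernel $K$ and with indices $\al$ and $\beta-\al$. Set $W=V+V'$, and let $B$ be an independent beta variable with parameters $(\al,\beta-\al)$. Then for each $j$, the conditional law of $V_j$ given $W$ is that of $BW_j$. Consequently, for $0<t<1$ and any positive numbers $\phi_1,\dots,\phi_n$,
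\begin{equation}\label{max}
P\Big(\max_j\frac{V_j}{\phi_j}>t^2\Big)\ge P(B>t)\,P\Big(\max_j\frac{W_j}{\phi_j}>t\Big).
\end{equation}
\end{lemma}

\Proof The function $D(s)=|I+KS|$ is affine in $s_j$, since $s_j$ occurs in only one column. Writing $\partial_j=\partial/\partial s_j$, we have
\[
(-\partial_j)^pD^{-\gamma}=(\gamma)_p(\partial_jD)^pD^{-\gamma-p},\qquad p\in\N,\ \gamma>0.
\]
Use this with $\gamma=\al$ and with $\gamma=\beta$. By the independence of $V$ and $V'$,
\[
E\big(V_j^pe^{-s\cdot W}\big)=(\al)_p(\partial_jD)^pD^{-\beta-p}
=\frac{(\al)_p}{(\beta)_p}E\big(W_j^pe^{-s\cdot W}\big).
\]
Since $E(B^p)=(\al)_p/(\beta)_p$, the uniqueness of Laplace transforms gives $E(V_j^p\mid W)=E(B^p)W_j^p$ for all $p$. These moments determine the conditional law, because $0\le V_j\le W_j$.

To obtain (\ref{max}), partition the event $\{\max_jW_j/\phi_j>t\}$ according to the first $j$ with $W_j>t\phi_j$. Each piece is determined by $W$. On the $j$-th piece, the conditional probability given $W$ that $V_j>tW_j$ is $P(B>t)$, and $V_j>tW_j$ implies $V_j>t^2\phi_j$.\qed

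The second lemma allows us to turn positive probability into probability one. It is the restriction property of loop soups \cite{LJ,FR}, and we include a direct proof. Fix $N\in\N$, set
\begin{equation}
\eta_j'=\eta_j-E(\eta_j\mid\eta_1,\dots,\eta_N),\qquad j>N,
\end{equation}
and let $U'$ be the covariance of $\eta'$.

\begin{lemma}\label{lem-split}
Let $n>N$, $F=\{1,\dots,n\}$ and $G=\{N+1,\dots,n\}$. For every $\al>0$ there are independent random vectors $Y$ and $V$ in $\R_+^F$ such that $Y+V$ has the law of $\{X_{\al,j}\}_{j\in F}$, $V_j=0$ for $j\le N$, and $\{V_j\}_{j\in G}$ is $\al$-permanental with kernel $U_G'$.
\end{lemma}

\Proof We use the notation of Section \ref{sec-2}. Since $|I+U_FS|=|U_F|\,|A+S|$, it follows from (\ref{neumann}) that
\begin{equation}\label{loops}
|I+U_FS|^{-\al}=C\prod_{j\in F}z_j^\al\,
\exp\Big(\al\sum_{p\ge1}\frac1p\tr\big[(Z\Pi)^p\big]\Big)
\end{equation}
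for a constant $C>0$. The formula for a Gaussian conditional covariance gives $(U'_G)^{-1}=A_G$. So in the same way, for a constant $C'>0$,
\begin{equation}\label{loopsG}
|I+U_G'S_G|^{-\al}=C'\prod_{j\in G}z_j^\al\,
\exp\Big(\al\sum_{p\ge1}\frac1p\tr\big[(Z_G\Pi_G)^p\big]\Big).
\end{equation}
The trace in (\ref{loops}) is a sum, over closed paths of length $p$ in $F$, of monomials in the $z_j$ with non-negative coefficients. The trace in (\ref{loopsG}) is the part of this sum that comes from paths in $G$. Hence (\ref{loopsG}), and the quotient of (\ref{loops}) by (\ref{loopsG}), are both positive series. Both tend to one as $s\to0$, so they are the Laplace transforms of probability measures. Take these as the laws of $V$ and $Y$, respectively.\qed

\noindent{\bf Proof of Theorem \ref{theo-all}}\quad
By Theorem \ref{theo-main} and (\ref{tail}), it suffices to show that for $0<\al<1/2$ and $0<t<1$ the event
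\[
\CC=\{X_{\al,j}>t^2\phi_j\mbox{ for infinitely many }j\}
\]
has probability one. Let $c=P(B>t)>0$, where $B$ is a beta variable with parameters $(\al,1/2-\al)$.

Fix $N$, and let $g\in\R^N$ be a standard normal vector whose components span the same space as $\eta_1,\dots,\eta_N$. By the Cauchy--Schwarz inequality, $|\eta_j-\eta_j'|\le U_{j,j}^{1/2}\|g\|$. It follows from (\ref{gauss}) and (\ref{var}) that
\begin{equation}\label{gauss2}
\limsup_{j\to\infty}\frac{\eta_j'}{(2\phi_j)^{1/2}}=1\qquad a.s.
\end{equation}

Let $\EE$ be an event determined by $X_{\al,1},\dots,X_{\al,N}$, and let $N\le l<n$. In the representation $Y+V$ of Lemma \ref{lem-split}, $\EE$ is determined by $Y$, so it is independent of $V$. Therefore
\begin{align*}
P\Big(\EE\cap\Big\{\max_{l<j\le n}\frac{X_{\al,j}}{\phi_j}>t^2\Big\}\Big)
&\ge P(\EE)\,P\Big(\max_{l<j\le n}\frac{V_j}{\phi_j}>t^2\Big)\\
&\ge c\,P(\EE)\,P\Big(\max_{l<j\le n}\frac{(\eta_j')^2}{2\phi_j}>t\Big).
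\end{align*}
The last step is Lemma \ref{lem-beta} with $\beta=1/2$; the vector $V'$ required there exists by Lemma \ref{lem-split} with index $1/2-\al$. By (\ref{gauss2}), the last probability tends to one as $n\to\infty$. Letting $n\to\infty$ and then $l\to\infty$, we obtain
\[
P(\EE\cap\CC)\ge c\,P(\EE).
\]
The constant $c$ does not depend on $N$. By the monotone class theorem, this inequality holds for every event $\EE$ determined by the sequence $X_\al$. Taking $\EE$ to be the complement of $\CC$ gives $P(\CC)=1$.\qed

\end{document}
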